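# On varimax asymptotics in blockmodels without entrywise perturbation analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Varimax rotation turns the leading singular vectors of a blockmodel graph into estimates of node memberships. J. Cape gave central limit theorems for these estimates by combining entrywise eigenvector perturbation theory with a consistency theorem of K. Rohe and M. Zeng. This paper gives a short proof that needs neither. An interpolation inequality controls the embedding error in the $\ell_4$ norm, a deterministic lemma locates the varimax rotation, and exchangeability isolates a single node. One argument covers undirected, directed, and degree-corrected graphs, under a weaker degree condition than before. It also corrects the dense case, where the stated covariance requires centering at the realized block proportions. Centering at the population proportions adds an explicit rank-one term.

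## 1. Introduction

### 1.1. Background

A factor analysis first finds a subspace and then chooses axes within it. The varimax criterion of Kaiser (1958) is the customary rule for the second step. Rohe & Zeng (2023) gave it a statistical justification by proving that varimax-rotated singular vectors consistently estimate latent factors in a class of models that includes stochastic blockmodels.

Cape (2024) went from consistency to the limiting distribution of each node's embedding. That proof, the only one we know, rests on two substantial results. One is the entrywise eigenvector theory of Cape, Tang & Priebe (2019), which must first be extended to indefinite and to asymmetric matrices. The other is the uniform row-wise error bound of Rohe & Zeng (2023, Corollary C.1). Several sequences of orthogonal matrices are then reconciled in order to combine them.

Related work treats other estimators and models. Bing et al. (2023) obtain rates for a deflation variant of varimax. Cui et al. (2026) show that classical rotations can have non-negligible bias in sparse factor models. Huang & Gu (2026) derive row-wise expansions in generalized factor models by leave-one-out analysis, and handle varimax through its first-order condition.

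### 1.2. Contributions of this paper

We prove the three limit theorems of Cape (2024), with a necessary correction for dense graphs, from the four general-purpose tools stated in Section 2. No uniform bound on the rows of the estimation error is used or proved, and there is no preliminary consistency argument for varimax. The degree condition is $n\rho=\omega(\log^2 n)$, in place of $n\rho=\omega(\log^{20}n)$.

The simplification comes from working in the norm that varimax uses. Relative to the signal, the noise matrix is small on $\ell_2$ and bounded on $\ell_\infty$. It is therefore small on $\ell_4$, and the singular vector equations then bound the $\ell_4$ error directly.

Several ingredients have precedents. Expanding an embedding with a Frobenius-norm remainder, and passing to one row by exchangeability, comes from the literature on random dot product graphs; see Athreya et al. (2016) and especially Tang & Priebe (2018). The latter also observe that random block sizes affect the centering of Laplacian embeddings. Inequality (13) below is a form of a lemma of Zhai et al. (2020), which we reprove. Other uses of $\ell_p$ norms in eigenvector perturbation appear in Zhong (2017) and Abbe, Fan & Wang (2022).

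## 2. Preliminaries

The $i$th row of a matrix $G$, written as a column, is $G_i$, and its $j$th largest singular value is $\sigma_j(G)$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{p\to p}$ for the operator norm on $\ell_p$. Also, $\|G\|_4^4=\sum_{j,a}G_{ja}^4$. For a matrix, $G=O_P(a_n)$ means $\|G\|=O_P(a_n)$. The dimension $k$ is fixed, so the spectral and Frobenius norms are equivalent for matrices with $k$ columns. Constants $C_k$ depend only on $k$ and may change between appearances.

Let $\mathcal O(k)$ be the orthogonal group and $\mathcal P(k)$ its subgroup of signed permutation matrices. When $\hat U$ has orthonormal columns, the second-moment term in Kaiser's criterion is constant. A varimax rotation is then any
$$
R_{\hat U}\in\operatorname*{arg\,max}_{R\in\mathcal O(k)}\|\hat UR\|_4^4 .
$$

Besides elementary linear algebra and the classical limit theorems, we use the following facts.

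* *Weyl's inequality* (Horn & Johnson, 2012). For all $j$, $|\sigma_j(G+N)-\sigma_j(G)|\le\|N\|$.
* *Birkhoff's theorem* (Horn & Johnson, 2012). A doubly stochastic matrix is a convex combination of permutation matrices.
* *The Riesz–Thorin inequality* (Folland, 1999, Theorem 6.27). We have $\|N\|_{4\to4}^2\le\|N\|\,\|N\|_{\infty\to\infty}$, where the last factor is the largest absolute row sum.
* *The matrix Bernstein inequality* (Tropp, 2012, Theorem 1.6). Let $X_m$ be finitely many independent, centered $n\times n$ matrices with $\|X_m\|\le1$. If $\sum_m\mathrm E(X_mX_m^\top)$ and $\sum_m\mathrm E(X_m^\top X_m)$ have norm at most $v$, then for $t>0$,
$$
\mathrm{pr}\Big(\Big\|\sum_mX_m\Big\|\ge t\Big)\le2n\exp\{-t^2/(2v+2t/3)\}.
$$

## 3. Main results

### 3.1. Setup

The three models are instances of the following one. Fix $k\ge2$ and an invertible $B\in(0,1)^{k\times k}$. Let $(Z_j,Y_j)$, $j\ge1$, be independent, identically distributed pairs of vectors. Each vector has the form $\theta e_\ell$, where $\theta\in(0,1]$ and $e_\ell$ is a standard basis vector of $\mathbb R^k$. Assume that the diagonal matrices $D_Z=\mathrm E(Z_1Z_1^\top)$ and $D_Y=\mathrm E(Y_1Y_1^\top)$ are invertible. The first $n$ pairs form the rows of $Z$ and $Y$.

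Given the latent vectors, $A\in\{0,1\}^{n\times n}$ has mean $P=\rho ZBY^\top$. In the directed case, all its entries are independent. In the undirected case, $Y=Z$, the matrices $B$ and $A$ are symmetric, and the entries $A_{ij}$ with $i\le j$ are independent. The sparsity factor $\rho=\rho_n\in(0,1]$ satisfies
$$
n\rho=\omega(\log^2n),\qquad \rho\to\rho_\infty\in[0,1]. \tag{1}
$$

The estimators are
$$
\hat Z=n^{1/2}\hat UR_{\hat U},\qquad \hat Y=n^{1/2}\hat VR_{\hat V},
$$
where $\hat U$ and $\hat V$ hold the $k$ leading left and right singular vectors of $A$. Any measurable choice of singular vectors and maximizers is allowed.

Put $\hat D_Z=n^{-1}Z^\top Z$ and $\hat D_Y=n^{-1}Y^\top Y$. We distinguish the population and realized centerings,
$$
\breve Z_i=D_Z^{-1/2}Z_i,\qquad \bar Z_i=\hat D_Z^{-1/2}Z_i .
$$
Inverses of random matrices in this paper exist with probability tending to one, and may be set to zero otherwise. For $z=\theta e_\ell$, and with $L=D_Z^{-1/2}B^{-\top}D_Y^{-1}$, define
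$$
\Sigma(z)=L\,\mathrm E\big\{z^\top BY_1(1-\rho_\infty z^\top BY_1)\,Y_1Y_1^\top\big\}L^\top,
\qquad
\Psi(z)=\frac{\operatorname{var}(Z_{1\ell}^2)}{4\{\mathrm E(Z_{1\ell}^2)\}^3}\,zz^\top. \tag{2}
$$

### 3.2. Undirected stochastic blockmodels

Take the undirected case with $\mathrm{pr}(Z_1=e_\ell)=\pi_\ell>0$ and $\sum_\ell\pi_\ell=1$. Then $D_Z=\operatorname{diag}(\pi)$, and $\Sigma(e_\ell)$ equals
$$
\Sigma_\ell=\operatorname{diag}(\pi)^{-1/2}B^{-1}
\operatorname{diag}\left\{\frac{B_{\ell m}(1-\rho_\infty B_{\ell m})}{\pi_m}\right\}_{m=1}^k
B^{-1}\operatorname{diag}(\pi)^{-1/2}. \tag{3}
$$

**Theorem 1.** *Under (1), there are random matrices $\Pi_Z\in\mathcal P(k)$, depending on $n$ but not on $i$, such that for every fixed $i$, conditionally on $Z_i=e_\ell$,*
$$
(n\rho)^{1/2}(\Pi_Z\hat Z_i-\bar Z_i)\to\mathcal N(0,\Sigma_\ell),
$$
$$
(n\rho)^{1/2}(\Pi_Z\hat Z_i-\breve Z_i)\to\mathcal N\Big(0,\ \Sigma_\ell+\rho_\infty\frac{1-\pi_\ell}{4\pi_\ell^2}\,e_\ell e_\ell^\top\Big)
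$$
*in distribution.*

### 3.3. Directed stochastic blockmodels

Take the directed case, with $Z_1$ and $Y_1$ distributed on $\{e_1,\dots,e_k\}$ according to positive probability vectors $\pi_Z$ and $\pi_Y$. The two labels of a node may be dependent.

**Theorem 2.** *Under (1), there are random matrices $\Pi_Z\in\mathcal P(k)$ such that for every fixed $i$, conditionally on $Z_i=e_\ell$,*
$$
(n\rho)^{1/2}(\Pi_Z\hat Z_i-\breve Z_i)\to\mathcal N\{0,\Sigma(e_\ell)+\rho_\infty\Psi(e_\ell)\}
$$
*in distribution. With $\bar Z_i$ in place of $\breve Z_i$, the term in $\Psi$ is absent. The same statements hold for $\hat Y$ after interchanging $Z$ with $Y$ and $B$ with $B^\top$ throughout.*

### 3.4. Degree-corrected stochastic blockmodels

Take the undirected case with $Z_j=\theta_je_{\tau_j}$, where $\mathrm{pr}(\tau_j=\ell)=\pi_\ell>0$ and $\theta_j\in(0,1]$ is independent of $\tau_j$. The degree parameter is thus absorbed into $Z_j$. Let $\Phi(\cdot,\Sigma)$ be the distribution function of $\mathcal N(0,\Sigma)$.

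**Theorem 3.** *Under (1), there are random matrices $\Pi_Z\in\mathcal P(k)$ such that for every fixed $i$ and every $a\in\mathbb R^k$,*
$$
\mathrm{pr}\big\{(n\rho)^{1/2}(\Pi_Z\hat Z_i-\breve Z_i)\le a\big\}\to
\mathrm E\,\Phi\{a,\Sigma(Z_1)+\rho_\infty\Psi(Z_1)\}.
$$
*With $\bar Z_i$ in place of $\breve Z_i$, the term in $\Psi$ is absent.*

### 3.5. Coda to main results

The matrix $\Sigma(z)$ is the covariance of Cape (2024) in different notation. For undirected graphs, that paper writes $B=T^\top JT$ with $J$ a diagonal sign matrix, and sets $\xi=TZ_1$. Its covariance at the latent position $x=Tz$ is
$$
G\,\mathrm E\{x^\top J\xi\,(1-\rho_\infty x^\top J\xi)\,\xi\xi^\top\}G^\top,
\qquad G=D_Z^{-1/2}T^{-1}J(TD_ZT^\top)^{-1}.
$$
This equals $\Sigma(z)$, because $x^\top J\xi=z^\top BZ_1$ and $GT=L$. The argument $b$ in its degree-corrected formula is to be read as $Tz$. For directed graphs it writes $B=T_\Xi^\top T_\Upsilon$, and the corresponding identity is $D_Z^{-1/2}T_\Xi^{-1}(T_\Upsilon D_YT_\Upsilon^\top)^{-1}T_\Upsilon=L$.

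Cape (2024) considers the two regimes $\rho\to0$ and $\rho=1$. In the first, Theorems 1–3 give exactly the conclusions stated there. In the second, that paper pairs the centering $\breve Z_i$ with the covariance $\Sigma$, and our theorems show that $\Psi$ must be added.

No other choice of signed permutations avoids this correction. In Theorem 1, suppose that $\Pi'\hat Z_i\to\breve Z_i$ in probability given $Z_i=e_\ell$. With probability tending to one, the $\ell$th coordinates of $\Pi'\hat Z_i$ and $\Pi_Z\hat Z_i$ both equal $\max_a|\hat Z_{ia}|$. They therefore have the same limiting variance, which exceeds $(\Sigma_\ell)_{\ell\ell}$. The term is lost in the last step of the original proof, where $n^{-1}Z^\top\hat Z$ is approximated to within $o_P(1)$ inside an expression multiplied by $(n\rho)^{1/2}$.

Complete proofs are in the Supplementary Material below.

## 4. Numerical example

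Consider one of the examples of Cape (2024), with $\rho=1$, $\pi=(1/4,3/4)^\top$, $B_{11}=B_{22}=3/4$ and $B_{12}=B_{21}=1/4$. Formula (3) reproduces the value reported there,
$$
\Sigma_1=\Sigma_2=\begin{bmatrix}7&-3^{1/2}\\-3^{1/2}&1\end{bmatrix}.
$$
Under population centering, the entry $7$ becomes $10$ in the first block, and the entry $1$ becomes $10/9$ in the second. The shift $\bar Z_i-\breve Z_i$ is common to all nodes of a block. It therefore cannot be seen in a within-block sample covariance computed from one graph, which is the quantity simulated in that paper.

## 5. Extensions

Theorems 1–3 remain true if the first condition in (1) is weakened to $n\rho\ge c\log n$ for a fixed $c>0$. This requires one further citation. Lei & Rinaldo (2015, Theorem 5.2) show that a simple undirected graph on $n$ nodes with independent edges, each of probability at most $d/n$ where $d\ge c\log n$, satisfies $\|A-\mathrm EA\|\le C(c)d^{1/2}$ with probability at least $1-n^{-1}$. Loops add at most one to the norm, and a directed graph may be viewed as a bipartite graph on $2n$ nodes.

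Lemma 1(a) below then holds with $d=n\rho$ and $\epsilon=d^{-1/2}$. Part (b) follows on using the threshold $(2+2/c)d$ in place of $4d$, and the proof of (c) is unchanged. The rest of the argument uses only Lemma 1, $d\to\infty$ and $d^{1/2}\epsilon^2\to0$.

## 6. Discussion

A limit theorem for one node of an exchangeable graph concerns a typical row, so a Frobenius bound on the remainder is enough. Varimax does involve every row, but only through fourth moments, so an $\ell_4$ bound is enough. This is why control of the worst row can be dispensed with.

Like the original theorems, ours concern fixed $k$, a fixed node, and a global maximizer of the criterion. The argument also uses the fact that each latent vector has one nonzero coordinate, and so does not cover mixed memberships.

## 7. Supplementary Material

### 7.1. Bounds on the noise

We work throughout in the general model of Section 3.1. Put $d=n\rho$ and $\epsilon=(\log n/d)^{1/2}$, so that $d^{1/2}\epsilon^2\to0$ by (1). Write
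$$
A/d=UMV^\top+N,
$$
where
$$
U=n^{-1/2}Z\hat D_Z^{-1/2},\quad V=n^{-1/2}Y\hat D_Y^{-1/2},\quad M=\hat D_Z^{1/2}B\hat D_Y^{1/2},\quad N=(A-P)/d .
$$
The matrices $U$ and $V$ have orthonormal columns and one nonzero entry per row, and $n^{1/2}U_i=\bar Z_i$. By the law of large numbers, $M$ has an invertible limit and the largest entries of $U$ and $V$ are $O_P(n^{-1/2})$. In particular, $\|U\|_4+\|V\|_4=O_P(n^{-1/4})$.

**Lemma 1.** *The following bounds hold.*

*(a) $\|N\|=O_P(\epsilon)$.*

*(b) $\|N\|_{4\to4}+\|N^\top\|_{4\to4}=O_P(\epsilon^{1/2})$.*

*(c) If $F\in\mathbb R^{n\times k}$ is a function of $(Z,Y)$ and $F=O_P(1)$, then $F^\top NV=O_P(\epsilon^2)$.*

*Proof.* Condition on $(Z,Y)$.

(a) Split $A-P$ into one matrix for each independent Bernoulli variable. Each has norm at most one, and the two variance matrices are diagonal with entries at most $d$. Apply the matrix Bernstein inequality with $t=3(d\log n)^{1/2}$. Once $d\ge\log n$, the probability bound is at most $2n^{-5/4}$.

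(b) Any row or column sum $s$ of $A$ satisfies $\mathrm E(e^s)\le e^{(e-1)d}$, so $\mathrm{pr}(s\ge4d)\le e^{-2d}$. Hence, with probability at least $1-2ne^{-2d}$, all absolute row and column sums of $N$ are at most $5$. Now use (a) and the Riesz–Thorin inequality.

(c) For fixed vectors $u$ and $v$, the variable $u^\top Nv$ has mean zero and variance at most $2\|u\|^2\|v\|^2/d^2$, where the factor two allows for symmetry. Apply Chebyshev's inequality to each entry of $F^\top NV$, and use $1/d\le\epsilon^2$. ∎

### 7.2. Expansion of the singular vectors

By the polar decomposition, choose $W\in\mathcal O(k)$ so that $\tilde U=\hat UW$ makes $S=U^\top\tilde U$ symmetric and positive semidefinite. Define $\tilde V$ from $\hat V$ and $V$ in the same way. Put $H=\tilde U-U$ and $K=\tilde V-V$.

**Lemma 2.** *We have*
$$
H=O_P(\epsilon),\qquad H=NVM^{-1}+O_P(\epsilon^2),\qquad n\|H\|_4^4=O_P(\epsilon^2). \tag{4}
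$$

*Proof.* The singular values of $\tilde M=\tilde U^\top(A/d)\tilde V$ are the $k$ largest of $A/d$. By Weyl's inequality, $\tilde M$ and $\tilde M^{-1}$ are $O_P(1)$. The singular vector equation reads
$$
\tilde U\tilde M=(A/d)\tilde V=UMV^\top\tilde V+N\tilde V. \tag{5}
$$
Multiplying by $I-UU^\top$ gives $(I-UU^\top)\tilde U=O_P(\epsilon)$. Since $0\preceq S\preceq I$ in the semidefinite order,
$$
H^\top H=2(I-S)\preceq2(I-S^2)=2\tilde U^\top(I-UU^\top)\tilde U=O_P(\epsilon^2).
$$
Together with the same argument for $A^\top$, this shows that
$$
H,\ K=O_P(\epsilon),\qquad S,\ V^\top\tilde V=I+O_P(\epsilon^2). \tag{6}
$$

Multiplying (5) by $U^\top$ gives $S\tilde M=MV^\top\tilde V+U^\top NV+U^\top NK$. By (6) and Lemma 1(a,c), it follows that $\tilde M=M+O_P(\epsilon^2)$. Thus (5) rearranges to
$$
H=U\Gamma+N(V+K)\tilde M^{-1},\qquad \Gamma=MV^\top\tilde V\tilde M^{-1}-I=O_P(\epsilon^2). \tag{7}
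$$
Both $NK$ and $\tilde M^{-1}-M^{-1}$ are $O_P(\epsilon^2)$, which proves the second claim.

For the third, take $\ell_4$ norms in (7). Applying $N$ column by column, and the $k\times k$ factors row by row, gives
$$
\|H\|_4\le C_k\big\{\|U\|_4\|\Gamma\|+\|N\|_{4\to4}(\|V\|_4+\|K\|_4)\|\tilde M^{-1}\|\big\}. \tag{8}
$$
Add the corresponding inequality for $K$, and put $h=n^{1/4}(\|H\|_4+\|K\|_4)$. By Lemma 1(b),
$$
h\le\alpha_n(1+h)\quad\text{for some }\alpha_n=O_P(\epsilon^{1/2}). \tag{9}
$$
With probability tending to one, $\alpha_n\le1/2$ and hence $h\le2\alpha_n$. Therefore $h^4=O_P(\epsilon^2)$. ∎

### 7.3. Stability of the varimax rotation

The next lemma is deterministic.

**Lemma 3.** *Let $U\in\mathbb R^{n\times k}$ have orthonormal columns, at most one nonzero entry per row, and all $|U_{ja}|\le\mu n^{-1/2}$. Define $F_{ja}=nU_{ja}^3$, and for $H\in\mathbb R^{n\times k}$ put*
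$$
\delta=\|F^\top H\|+\mu^2\|H\|_F^2+n\|H\|_4^4. \tag{10}
$$
*If $R_*$ maximizes $\|(U+H)R\|_4^4$ over $\mathcal O(k)$, then $\|R_*-\Pi\|_F\le C_k\delta$ for some $\Pi\in\mathcal P(k)$.*

*Proof.* Write $n\|(U+H)R\|_4^4=f(R)+g(R)$, where $f(R)=n\|UR\|_4^4$. Since each row of $U$ has at most one nonzero entry,
$$
f(R)=\sum_a\kappa_a\sum_bR_{ab}^4,\qquad \kappa_a=n\sum_jU_{ja}^4\ge\Big(\sum_jU_{ja}^2\Big)^2=1. \tag{11}
$$

The function $g$ is a quartic polynomial in the entries of $R$. Its part that is linear in $H$ is
$$
4n\sum_{j,b}(UR)_{jb}^3(HR)_{jb}=4\sum_{a,b,c}(F^\top H)_{ac}R_{ab}^3R_{cb}.
$$
The coefficients of the remaining part are bounded by
$$
C_k\,n\sum_j\big(\|U_j\|^2\|H_j\|^2+\|U_j\|\|H_j\|^3+\|H_j\|^4\big)\le C_k\big(\mu^2\|H\|_F^2+n\|H\|_4^4\big),
$$
where we used $2xy^3\le x^2y^2+y^4$. So all coefficients of $g$ are at most $C_k\delta$ in magnitude. Bounding its gradient on the convex set $\{R:\|R\|\le1\}$ gives
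$$
|g(R)-g(R')|\le C_k\delta\,\|R-R'\|_F\qquad\text{for }R,R'\in\mathcal O(k). \tag{12}
$$

Now take $R=R_*$. The matrix $(R_{ab}^2)$ is doubly stochastic. By Birkhoff's theorem, its inner product with itself is at most its inner product with the matrix of some permutation $\tau$. Let $\Pi$ carry the sign of $R_{a\tau(a)}$ in position $(a,\tau(a))$, with $+1$ for a zero entry. Then
$$
\sum_{a,b}R_{ab}^4\le\sum_aR_{a\tau(a)}^2\le\sum_a|R_{a\tau(a)}|=\operatorname{tr}(\Pi^\top R)=k-\tfrac12\|R-\Pi\|_F^2. \tag{13}
$$
Each term $1-\sum_bR_{ab}^4$ is nonnegative. Using (13), (11), the optimality of $R$, and (12) in turn,
$$
\tfrac12\|R-\Pi\|_F^2\le\sum_a\Big(1-\sum_bR_{ab}^4\Big)\le f(\Pi)-f(R)\le g(R)-g(\Pi)\le C_k\delta\,\|R-\Pi\|_F .
$$
The claim follows. ∎

### 7.4. Asymptotic normality of the rotated embeddings

*Proof of Theorems 1–3.*

**The rotation.** We have $\hat Z=n^{1/2}\tilde UR_*$, where $R_*=W^\top R_{\hat U}$ maximizes $\|(U+H)R\|_4^4$. Apply Lemma 3, in which $\mu=O_P(1)$ and $\|F\|_F\le\mu^2k^{1/2}$. By Lemmas 2 and 1(c),
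$$
F^\top H=F^\top NVM^{-1}+O_P(\epsilon^2)=O_P(\epsilon^2).
$$
The other two terms of (10) are $O_P(\epsilon^2)$ by (4). Hence a signed permutation $\Pi_Z$ nearest to $R_*$ satisfies
$$
\Pi_ZR_*^\top=I+O_P(\epsilon^2). \tag{14}
$$

**One row of the remainder.** Consider the event that $\hat D_Z$ and $\hat D_Y$ are invertible, $\sigma_k(A)>\sigma_{k+1}(A)$, and $S$ is invertible. Its probability tends to one, by Weyl's inequality and (6). On this event the projection $Q=\hat U\hat U^\top$ is determined by $A$. Since $QU=\tilde US$ and $U^\top QU=S^2$,
$$
\tilde U=QU(U^\top QU)^{-1/2},
$$
whichever singular vectors were chosen. Let $\Delta=H-NVM^{-1}$ on the event, and $\Delta=0$ off it.

Relabeling the nodes preserves both the event and the law of $(A,Z,Y)$, and permutes the rows of $\Delta$. These rows are therefore exchangeable, so
$$
\mathrm E\big(\|\Delta_i\|^2/\|\Delta\|_F^2\big)\le1/n,
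$$
with the convention $0/0=0$. Markov's inequality and Lemma 2 give $n^{1/2}\Delta_i=O_P(\epsilon^2)$. Writing out the $i$th row of $NVM^{-1}$, we obtain
$$
n^{1/2}\tilde U_i=\bar Z_i+d^{-1/2}\zeta_i+O_P(\epsilon^2),\qquad
\zeta_i=\hat L\sum_{j=1}^nd^{-1/2}(A_{ij}-P_{ij})Y_j, \tag{15}
$$
where $\hat L=\hat D_Z^{-1/2}B^{-\top}\hat D_Y^{-1}\to L$ almost surely.

**The Gaussian limit.** Condition on the entire latent sequence. The summands in (15) are independent, centered, and bounded in norm by $d^{-1/2}\to0$. Their covariances add up to
$$
\frac1n\sum_{j=1}^nZ_i^\top BY_j\,(1-\rho Z_i^\top BY_j)\,Y_jY_j^\top .
$$
By the strong law for the third and fourth moments of the $Y_j$, this converges almost surely to the expectation in (2), evaluated at $z=Z_i$. The Lindeberg theorem shows that, for almost every latent sequence, the conditional law of $\zeta_i$ converges to $\mathcal N\{0,\Sigma(Z_i)\}$.

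In particular, $n^{1/2}\tilde U_i=O_P(1)$. Since $\Pi_Z\hat Z_i=\Pi_ZR_*^\top n^{1/2}\tilde U_i$ and $d^{1/2}\epsilon^2\to0$, equations (14) and (15) yield
$$
d^{1/2}(\Pi_Z\hat Z_i-\bar Z_i)=\zeta_i+o_P(1). \tag{16}
$$

**The centering.** Replacing $\bar Z_i$ by $\breve Z_i$ adds to (16) the vector
$$
\beta_i=\rho^{1/2}n^{1/2}(\hat D_Z^{-1/2}-D_Z^{-1/2})Z_i,
$$
which depends only on the latent sequence. Given $Z_i=\theta e_\ell$, apply the central limit theorem to $n^{-1}\sum_jZ_{j\ell}^2$, whose $i$th term is negligible. The delta method for $x\mapsto x^{-1/2}$ then shows that the conditional law of $\beta_i$ converges to $\mathcal N\{0,\rho_\infty\Psi(Z_i)\}$. Conditioning first on the latent sequence and using bounded convergence, we find that for every $t\in\mathbb R^k$, almost surely,
$$
\begin{aligned}
\mathrm E\big\{e^{\sqrt{-1}\,t^\top(\zeta_i+\beta_i)}\mid Z_i\big\}
&=e^{-t^\top\Sigma(Z_i)t/2}\,\mathrm E\big(e^{\sqrt{-1}\,t^\top\beta_i}\mid Z_i\big)+o(1)\\
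&\to e^{-t^\top\{\Sigma(Z_i)+\rho_\infty\Psi(Z_i)\}t/2}.
\end{aligned}
$$

In Theorems 1 and 2, the event $Z_i=e_\ell$ has fixed positive probability, so the remainder in (16) is still $o_P(1)$ after conditioning on it. This proves both theorems for $\hat Z$, with $\Psi(e_\ell)=(1-\pi_\ell)e_\ell e_\ell^\top/(4\pi_\ell^2)$ in Theorem 1. The statements for $\hat Y$ follow by applying the result to $A^\top$.

For Theorem 3, average over $Z_i$. Each $\Sigma(z)$ is positive definite because $0<z^\top BY_1<1$. The limiting distribution function is therefore continuous, and convergence holds at every $a$. ∎
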